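\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\setminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{Isomorphic Subgroups of Different Finite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is finite index rigid if isomorphic subgroups of finite index always
have the same index. Non-elementary hyperbolic groups are known to have this
property, and so are many relatively hyperbolic groups. We show that
acylindrically hyperbolic groups need not have it: it fails for a right-angled
Artin group on five generators. More generally, we decide for every coherent
right-angled Artin group whether it is finite index rigid, by a finite test on
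the defining graph. When rigidity fails, every positive rational number is the
ratio of the indices of two isomorphic subgroups. We also give an
acylindrically hyperbolic group with a finite classifying space which is
isomorphic to a subgroup of each finite index.
\end{abstract}

\section{Statement of Theorems}

A group $G$ is {\it finite index rigid} if $[G:H]=[G:H']$ whenever $H$ and
$H'$ are isomorphic subgroups of finite index. It is {\it finitely co-Hopfian}
if it is not isomorphic to a proper subgroup of finite index, which is a weaker
condition. The classical way to prove either property is to find a non-zero
invariant which is multiplied by the index, such as the Euler characteristic
$\chi$, an $\ell^2$-Betti number or the simplicial volume. N.~Lazarovich showed
that negative curvature alone is enough:

\head{Theorem 0.} (\cite{L}). {\it Every non-elementary hyperbolic group is
finite index rigid.}

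\medskip
Lazarovich, Rahamim and Sisto \cite{LRS} extended this to torsion-free
relatively hyperbolic groups whose peripheral subgroups are not themselves
relatively hyperbolic. For non-geometric graph manifolds, which are not
relatively hyperbolic, the degree of a covering is determined by the two
manifolds, by work of Wang and Wu \cite{WW} and of Yu and Wang \cite{YW}. All of
these results concern {\it acylindrically hyperbolic} groups, that is, groups
with a non-elementary acylindrical action on a hyperbolic space; see \cite{O}.
This raises the question of whether Theorem 0 holds for all acylindrically
hyperbolic groups, at least for those which are CAT(0) or have a finite
classifying space. We show that the answer is no, and for coherent right-angled
Artin groups we determine exactly when the conclusion holds.

We first fix some terminology. Graphs are finite and simplicial, and a set of
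vertices is identified with the subgraph it induces. The {\it right-angled
Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, with the
relations that adjacent vertices commute. A graph is {\it chordal} if it has no
induced cycle of length four or more. Droms \cite{D} proved that $A_\Gamma$ is
coherent if and only if $\Gamma$ is chordal.

A {\it clique} is a set of pairwise adjacent vertices, possibly empty. The
{\it link} $\lk U$ of a set $U$ of vertices consists of the vertices outside $U$
which are adjacent to all of $U$. A {\it separator} is a clique whose link has
at least two components. Let $\sim$ be the equivalence relation on the cliques
of $\Gamma$ generated by the {\it moves}
$$U\ \sim\ U\cup (Q\sm S),$$
where $S$ is a separator, $Q$ is a maximal clique, and $U\subseteq S\subseteq Q$.

\head{Theorem 1.} {\it Let $\Gamma$ be a non-empty chordal graph.

(i) If the empty clique is equivalent to a maximal clique, then $A_\Gamma$ is
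finite index rigid.

(ii) Otherwise, for every rational number $r>0$, the group $A_\Gamma$ has
isomorphic subgroups $H$ and $H'$ of finite index with
$[A_\Gamma:H']=r\,[A_\Gamma:H]$.}

\medskip
If $\Gamma$ is connected and chordal then all $\ell^2$-Betti numbers of
$A_\Gamma$ vanish \cite{DL}, so they do not distinguish the two cases. If
$\Gamma$ is a tree then $A_\Gamma$ is a graph manifold group, and (i) is close
to the results of \cite{WW} and \cite{YW}. The idea of recording a finite cover
by its degrees on the pieces and on their fibers comes from those papers, and is
used for right-angled Artin groups of trees in \cite{CKZ}. As in \cite{L}, we
prove (i) by bounding the ratio of the indices and then iterating the
isomorphism.

\head{Example 2.} For the path with vertices $a,b,c,d$ the separators are
$\{b\}$ and $\{c\}$. We have $\emptyset\sim\{c\}\sim\{c,d\}$, so the group is
finite index rigid. For the strip of four triangles $123$, $234$, $345$, $456$
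we have $\emptyset\sim\{4\}\sim\{4,5\}\sim\{4,5,6\}$, with the same conclusion.

\head{Example 3.} Add to the path of Example 2 a vertex $x$ adjacent to $b$ and
$c$. The group is
$$B=\langle\, a,b,c,d,x \mid [a,b],\,[b,c],\,[c,d],\,[b,x],\,[c,x]\,\rangle .$$
The separators are still $\{b\}$ and $\{c\}$. The class of $\emptyset$ now
consists of $\emptyset$, $\{a\}$, $\{d\}$, $\{b,x\}$ and $\{c,x\}$, and none of
these is a maximal clique.

\medskip
Minasyan and Osin \cite{MO} proved that {\it an amalgam $G=G_1*_EG_2$ with
$G_1\neq E\neq G_2$ is virtually cyclic or acylindrically hyperbolic, provided
$E\cap gEg^{-1}$ is finite for some $g\in G$}. The group $B$ is such an amalgam,
with $E=\langle b\rangle$ and $g=d$. It acts freely and cocompactly on the
universal cover of its Salvetti complex. Hence:

\head{Corollary 4.} {\it There is an acylindrically hyperbolic group which acts
freely and cocompactly on a 3-dimensional CAT(0) cube complex and is not finite
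index rigid.}

\medskip
Among groups with a finite classifying space even the weaker property fails, and
it can fail for all indices at once:

\head{Theorem 5.} {\it There is an acylindrically hyperbolic group $G$, with a
finite 3-dimensional classifying space, which for every $n\geq 1$ is isomorphic
to a normal subgroup of index $n$ in $G$.}

\medskip
The proof of Theorem 5 is short, and it uses Sapir's aspherical version of the
Higman embedding theorem \cite{Sa}. For $n=2$ alone there is an explicit example
with four generators and four relators; see Remark 2.5.

We do not know how to extend Theorem 1 to graphs which are not chordal, nor
whether an acylindrically hyperbolic CAT(0) group can fail to be finitely
co-Hopfian.

\section{Proofs}

It remains to establish Theorems 1 and 5.

A non-empty connected chordal graph $\Gamma$ has a {\it clique tree}; see
\cite{BP}. This is a tree whose nodes are the maximal cliques, such that the
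nodes containing any given vertex span a subtree. If $Q$ and $Q'$ are adjacent
nodes then $S=Q\cap Q'$ is a non-empty separator. For a clique $K$ put
$T^K=(\R/\Z)^K$. Let $Y$ be obtained from the disjoint union of the tori $T^Q$
by attaching, for each edge of the clique tree, a cylinder $T^S\times[0,1]$ along
the coordinate inclusions. Then $Y$ is a tree of aspherical spaces \cite{SW}, and
it is a classifying space for $A_\Gamma$. In particular $\chi(A_\Gamma)=0$.
Taking free products, we see that for every chordal graph $\Lambda$, including
the empty one,
\begin{equation}\label{chi}
\chi(A_\Lambda)=1-(\hbox{number of components of }\Lambda).
\end{equation}

We now prepare for the proof of Theorem 1(i). Until that proof, $\Gamma$ is
chordal, connected and not complete, and $A=A_\Gamma$.

Write $C(X)$ for the centralizer of $X$ in $A$, and $\st U=U\cup\lk U$. We use
the centralizer theorem of Servatius \cite{Se} in the following form. If
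$g\neq 1$ is cyclically reduced with support $\Lambda$, then $C(g)$ is the
product of a free abelian group and $A_{\lk\Lambda}$, and it equals
$A_{\st\Lambda}$ when $\Lambda$ is a clique. Moreover $C(g^n)=C(g)$ for all
$g\in A$ and $n\neq 0$.

Call $g\neq1$ {\it singular} if $C(g)$ is non-abelian. A {\it flat} is a subgroup
which is the center of $C(X)$ for some finite non-empty set $X$ of pairwise
commuting singular elements. Call a vertex {\it shared} if it lies in at least two
maximal cliques. For a clique $P$ let $K(P)$ be the intersection of the maximal
cliques containing $P$. A clique is {\it special} if it has the form $K(P)$ for a
non-empty clique $P$ of shared vertices.

\head{Lemma 2.1.} {\it (a) The flats are the conjugates of the subgroups $A_K$
with $K$ special.

(b) If $K$ is special, the flats contained in $A_K$ are the $A_L$ with
$L\subseteq K$ special. The normalizer of $A_K$ is
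$C(A_K)=A_K\times A_{\lk K}$.

(c) Let $\phi:H\to H'$ be an isomorphism between subgroups of finite index in
$A$. There is a unique permutation $F\mapsto F'$ of the set of flats such that
$\phi(F\cap H)=F'\cap H'$. It preserves inclusion in both directions, it
satisfies $(hFh^{-1})'=\phi(h)F'\phi(h)^{-1}$ for $h\in H$, and
$\phi(C(F)\cap H)=C(F')\cap H'$.}

\head{Proof.} (a) Let $g$ be singular and cyclically reduced, with support
$\Lambda$. Then $\lk\Lambda$ contains two non-adjacent vertices. So the vertices
of $\Lambda$ are shared, and $\Lambda$ is a clique because $\Gamma$ has no induced
4-cycle. Conversely every shared vertex is singular.

We show by induction on $|X|$ that a commuting set $X$ of singular elements can be
conjugated so that $X\subseteq A_P$ and $C(X)=A_{\st P}$, for some clique $P$ of
shared vertices. Suppose $X$ is in this position and $hgh^{-1}$ commutes with
$X$, where $g$ is as above. Passing to the abelianization shows that
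$\Lambda\subseteq\st P$. Applying the retraction $A\to A_{\st P}$, we may assume
that $h\in A_{\st P}$. Conjugation by $h^{-1}$ then fixes $X$, and the clique
$P\cup\Lambda$ serves for $X\cup\{g\}$.

The set $\st P$ is the union of the maximal cliques containing $P$, so the center
of $A_{\st P}$ is $A_{K(P)}$. Taking $X=P$ shows that every special clique occurs.

(b) If $v$ is a vertex and $hvh^{-1}\in A_K$, the retraction onto the abelian group
$A_K$ shows that $v\in K$ and $hvh^{-1}=v$. This gives both statements.

(c) Since $C(g^n)=C(g)$, a subgroup of $A$ has the same centralizer as each of its
subgroups of finite index. Hence $g\in H\sm\{1\}$ is singular if and only if its
centralizer in $H$ is non-abelian. In the definition of a flat $F$ we may pass to
powers and take $X\subseteq H$, and then $F\cap H$ is the center of $C(X)\cap H$.
So the subgroups $F\cap H$ are described in terms of the abstract group $H$.
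Finally $C(F)=C(F\cap H)$ and $F=C(C(F))$. All the assertions follow. q.e.d.

\medskip
Fix $\phi:H\to H'$ as in (c). For positive numbers we write $x\asymp y$ if $x/y$
lies between two positive constants which depend only on $\Gamma$, and not on
$\phi$.

For each flat $F$, the map $\phi$ induces a linear isomorphism
$F\otimes\Q\to F'\otimes\Q$. Let $\lambda(F)$ be the absolute value of its
determinant with respect to the lattices $F$ and $F'$. Thus
$$\lambda(F)=[F':F'\cap H']\,/\,[F:F\cap H].$$
Let $F^-$ be the subgroup generated by the flats properly contained in $F$. By
Lemma 2.1(b) it is a direct factor of $F$. Call $F$ {\it essential} if
$F\neq F^-$. In that case $F'$ is also essential, and we let $\alpha(F)$ be the
absolute value of the determinant of the induced map
$(F/F^-)\otimes\Q\to(F'/(F')^-)\otimes\Q$. Put
$$w(F)=[C(F):C(F)\cap H],\qquad w'(F)=[C(F):C(F)\cap H'].$$
The numbers $\lambda(F)$, $\alpha(F)$ and $w(F)$ are unchanged when $F$ is
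conjugated by an element of $H$.

The essential flats in $A_K$ can be read off from the graph. For $v\in K$ put
$K_v=K(\{v\})$. This clique is special: either $v$ is shared, or $K_v=K$. It is the
smallest special clique containing $v$. So the essential flats in $A_K$ are the
$A_{K_v}$ with $v\in K$. Call $u$ and $v$ {\it twins} if $K_u=K_v$. Then the twins
of $v$ form a basis of $A_{K_v}/A_{K_v}^-$, and every special clique is a union of
twin classes.

A flat $F$ is a {\it carrier} if $\chi(C(F)/F)\neq0$. We use the same word for the
corresponding special cliques. A separator $S$ is special, because its vertices
are shared and a vertex of $K(S)\sm S$ would make $\lk S$ connected. So by
(\ref{chi}) the carriers are the separators and the special maximal cliques.

\head{Lemma 2.2.} {\it (a) For each flat $F$, the number $\lambda(F)$ is the
product of $\alpha(E)$ over all essential flats $E\subseteq F$.

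(b) If $F$ is a carrier then so is $F'$, and $w'(F')\asymp\lambda(F)\,w(F)$.}

\head{Proof.} (a) List the essential flats in $F$ as $E_1,\dots,E_k$ in order of
non-decreasing rank, and put $V_j=E_1\cdots E_j$. By the description above, the
$V_j$ are direct factors of $F$, with $V_k=F$ and $V_j/V_{j-1}=E_j/E_j^-$. The same
holds for $E_1',\dots,E_k'$ in $F'$. The linear map induced by $\phi$ carries the
first filtration to the second, so it is block triangular.

(b) The group $(C(F)\cap H)/(F\cap H)$ is a subgroup of $C(F)/F$ of some finite
index $d$, and $w(F)=d\,[F:F\cap H]$. Define $d'$ in the same way from $F'$ and
$H'$. The two subgroups are isomorphic, so
$$d\,\chi(C(F)/F)=d'\,\chi(C(F')/F').$$
Hence $F'$ is a carrier. By (\ref{chi}) both Euler characteristics are non-zero
integers bounded in terms of $\Gamma$. So $d\asymp d'$. q.e.d.

\medskip
The permutations given by Lemma 2.1(c), for all possible isomorphisms between
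subgroups of finite index, form a group $\cG$. It depends only on $\Gamma$ and it
contains the conjugations by elements of $A$. A {\it marked flat} is a pair
$(F,\cU)$, where $F$ is a carrier and $\cU$ is a set of essential flats contained
in $F$. The group $\cG$ acts on the marked flats. They fall into finitely many
$A$-orbits, and the stabilizer of $(F,\cU)$ in $A$ is $C(F)$.

Let $K$ be a carrier and let $U\subseteq K$ be a union of twin classes. Let
$\Omega(K,U)$ be the $\cG$-orbit of $(A_K,\{A_{K_v}\mid v\in U\})$, and define
$$\Sigma(K,U)=\sum_{(F,\,\cU)\,\in\, H\backslash\Omega(K,U)}
w(F)\prod_{E\in\cU}\alpha(E).$$
The point of these sums is that they interpolate between the two indices. To see
this we use the following count. If a group $J$ acts on a set $X$ with $k$ orbits,
and $J_0$ has finite index in $J$, then
\begin{equation}\label{count}
\sum_{x\in J_0\backslash X}[J_x:J_x\cap J_0]=k\,[J:J_0].
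\end{equation}
The set $\Omega(K,U)$ is $\cG$-invariant, so $\phi$ induces a bijection from its
$H$-orbits to its $H'$-orbits. Therefore (\ref{count}) and Lemma 2.2 give
\begin{equation}\label{ends}
\Sigma(K,\emptyset)\asymp[A:H],\qquad \Sigma(K,K)\asymp[A:H'].
\end{equation}

\head{Proposition 2.3.} {\it Let $S\subseteq K$ be carriers and let
$U\subseteq S$ be a union of twin classes. Then}
$$\Sigma(K,U)\ \asymp\ \Sigma(S,U)\ \asymp\ \Sigma\bigl(K,\,U\cup(K\sm S)\bigr).$$

\head{Proof.} Let $\widetilde\Omega$ be the $\cG$-orbit of the triple
$(A_S,A_K,\{A_{K_v}\mid v\in U\})$. Its members are triples $(D,F,\cU)$ with
$D\subseteq F$. It consists of finitely many $A$-orbits, and the stabilizer of
$(D,F,\cU)$ in $A$ is $C(F)$.

Forgetting $F$ maps $\widetilde\Omega$ onto $\Omega(S,U)$. Let $X$ be the fiber over
$(D,\cU)$. The group $C(D)$ acts on $X$, and the number of orbits is at least one
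and at most the number of $A$-orbits in $\widetilde\Omega$. By (\ref{count}),
\begin{equation}\label{first}
\sum_F w(F)\asymp w(D),
\end{equation}
where the sum is over the orbits of $C(D)\cap H$ in $X$. Now $\phi$ carries $X$
equivariantly onto the fiber over $(D',\cU')$. The same count for $H'$ gives
$\sum_F w'(F')\asymp w'(D')$, with the same range of summation. By Lemma 2.2(b)
this says that
\begin{equation}\label{second}
\sum_F w(F)\,\frac{\lambda(F)}{\lambda(D)}\asymp w(D).
\end{equation}
Let ${\cal V}$ be the set of essential flats which lie in $F$ but not in $D$. By
Lemma 2.2(a), $\lambda(F)/\lambda(D)=\prod_{E\in{\cal V}}\alpha(E)$. Multiply
(\ref{first}) and (\ref{second}) by $\prod_{E\in\cU}\alpha(E)$ and sum over
$H\backslash\Omega(S,U)$. We get
$$\sum_{H\backslash\widetilde\Omega}w(F)\prod_{E\in\cU}\alpha(E)
\ \asymp\ \Sigma(S,U)\ \asymp\
\sum_{H\backslash\widetilde\Omega}w(F)\prod_{E\in\cU\cup{\cal V}}\alpha(E).$$
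The maps sending $(D,F,\cU)$ to $(F,\cU)$ and to $(F,\cU\cup{\cal V})$ are
equivariant surjections onto $\Omega(K,U)$ and $\Omega(K,U\cup(K\sm S))$. A point in
a fiber of either map is determined by $D$, and $F$ contains at most $2^{|\Gamma|}$
flats. So the fibers of the induced maps on $H$-orbits have between $1$ and
$2^{|\Gamma|}$ elements. The two outer sums are therefore comparable to
$\Sigma(K,U)$ and $\Sigma(K,U\cup(K\sm S))$. q.e.d.

\head{Proof of Theorem 1(i).} If $\Gamma$ is disconnected then $\chi(A_\Gamma)\neq0$
and we are done. If $\Gamma$ is complete there are no moves, so the hypothesis
fails. Thus the preceding discussion applies.

A maximal clique $Q$ need not be a carrier, so we replace it by one. If $Q$ is
special put $Q^\circ=Q$. Otherwise let $Q^\circ$ be the set of shared vertices of
$Q$, and call the vertices of $Q\sm Q^\circ$ {\it idle}. In the second case
$Q^\circ$ lies in another maximal clique. Then $Q\sm Q^\circ$ is a component of
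$\lk Q^\circ$ and is not the only one, so $Q^\circ$ is a separator. In both cases
$Q^\circ$ is a carrier which contains every separator contained in $Q$.

\head{Claim.} {\it If $U$ is a union of twin classes lying in two carriers $K_1$
and $K_2$, then $\Sigma(K_1,U)\asymp\Sigma(K_2,U)$.}

\medskip
Choose maximal cliques $Q_i$ with $K_i\subseteq Q_i^\circ$. Every node on the path
from $Q_1$ to $Q_2$ in a clique tree contains $U$. If $Q$ and $Q'$ are consecutive
nodes then the separator $Q\cap Q'$ contains $U$ and lies in both $Q^\circ$ and
$(Q')^\circ$. So $K_1$ and $K_2$ are joined by a chain of carriers containing $U$
in which consecutive terms are nested. The Claim now follows from the first half of
Proposition 2.3.

We may therefore write $\Sigma(U)$, which is well defined up to $\asymp$. Fix a
sequence of moves leading from $\emptyset$ to a maximal clique $Q_0$, and delete the
idle vertices from each of its terms. The new sequence leads from $\emptyset$ to
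$Q_0^\circ$. Any two consecutive terms are, in some order, $U$ and
$U\cup(Q^\circ\sm S)$, where $S$ is a separator and
$U\subseteq S\subseteq Q^\circ$. By induction all terms are unions of twin classes.
Proposition 2.3 and (\ref{ends}) give
$$[A:H]\asymp\Sigma(\emptyset)\asymp\Sigma(Q_0^\circ)\asymp[A:H'].$$

So the ratio $r=[A:H']/[A:H]$ lies between two positive constants which depend only
on $\Gamma$. The map $\phi$ multiplies by $r$ the index in $A$ of every finite index
subgroup of $H$. For each $j\geq1$ the iterate $\phi^j$ is defined on some subgroup
of finite index, and its ratio is $r^j$. The same bounds apply to $r^j$, so $r=1$.
q.e.d.

\medskip
For Theorem 1(ii) we build two homotopy equivalent covers of $Y$. They will contain
the same number of tori over each $T^Q$, but in the second cover each coordinate
circle is stretched by one of two factors, $R$ or $\epsilon$. The next lemma gives
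the proportions in which the patterns of stretching must occur. For sets of vertices
$U$ and $W$ put
$$t_U(W)=R^{\,|U\cap W|}\,\epsilon^{\,|U\sm W|}.$$

\head{Lemma 2.4.} {\it Suppose a positive rational number $m_U$ is given for each
clique $U$ of $\Gamma$. Then there are rational numbers $0<\epsilon<1<R$ such that,
for every clique $K$, the system
\begin{equation}\label{moments}
\sum_{W\subseteq K}\mu_K(W)\,t_U(W)=m_U\qquad(U\subseteq K)
\end{equation}
has a unique solution $\mu_K$, and all the $\mu_K(W)$ are positive and rational.}

\head{Proof.} The matrix of the system is a tensor power of
$\left(\begin{smallmatrix}1&1\\ \epsilon&R\end{smallmatrix}\right)$. So for
$\epsilon\neq R$ there is a unique solution. It depends continuously on $\epsilon$,
and it is rational when $\epsilon$ and $R$ are. For $\epsilon=0$ the system reads
$\sum_{W\supseteq U}\mu_K(W)=m_UR^{-|U|}$, so
$$\mu_K(W)=\sum_{W\subseteq U\subseteq K}(-1)^{|U\sm W|}\,m_UR^{-|U|}
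=R^{-|W|}\bigl(m_W+O(1/R)\bigr).$$
Choose $R$ so large that these finitely many numbers are positive, and then choose
$\epsilon>0$ small. q.e.d.

\head{Proof of Theorem 1(ii).} The graph $\Gamma$ is connected, since otherwise
$\emptyset$ is a separator and one move takes it to a maximal clique. If some vertex
lies in every maximal clique then $A_\Gamma$ has a direct factor $\Z$, and the
conclusion is clear. So we assume that there is no such vertex.

Put $m_U=r$ if $U$ is equivalent to a maximal clique, and $m_U=1$ otherwise. By
hypothesis $m_\emptyset=1$. Take $\epsilon$, $R$ and the $\mu_K$ from Lemma 2.4. Let
$S$ be a separator contained in a maximal clique $Q$. For $V\subseteq S$ we have
\begin{equation}\label{match}
\sum_{W\cap S=V}\mu_Q(W)\ =\ \mu_S(V)\ =\ \sum_{W\cap S=V}\mu_Q(W)\,t_{Q\sm S}(W),
\end{equation}
where $W$ runs over subsets of $Q$. Indeed, as functions of $V$ both outer
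expressions solve (\ref{moments}) for $K=S$. For the right hand one this is the
equality $m_{U\cup(Q\sm S)}=m_U$, which holds because $m$ is unchanged by moves.

Choose an integer $k$ such that $k\epsilon$ and $kR$ are integers and
$k\epsilon\geq2$. Then choose an integer $N>0$ such that all the numbers
$$n(Q,W)=N\mu_Q(W)/k^{|Q|}$$
are integers. We construct covers $Y_1$ and $Y_2$ of $Y$. In each of them, the part
over $T^Q$ consists of $n(Q,W)$ tori {\it with label} $W$, for every $W\subseteq Q$.
Each of these tori covers $T^Q$ by a product of circle coverings. In $Y_1$ the degree
in the coordinate $v$ is $k$, and in $Y_2$ it is $k\,t_{\{v\}}(W)$. By
(\ref{moments}) the total degree over $T^Q$ is $Nm_\emptyset=N$ in $Y_1$, and
$Nm_Q=Nr$ in $Y_2$.

Let $e$ be an edge of the clique tree, with ends $Q$ and $Q'$, and put $S=Q\cap Q'$.
In a torus over $T^Q$ with label $W$, the preimage of $T^S$ is a union of parallel
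subtori. There are $k^{|Q\sm S|}$ of them in $Y_1$, and
$k^{|Q\sm S|}\,t_{Q\sm S}(W)$ of them in $Y_2$. In either case there are at least two.
Within $Y_i$, the way such a subtorus covers $T^S$ depends only on $V=W\cap S$; call
$V$ its {\it type}. By (\ref{match}), the total number of subtori of type $V$ over
$T^Q$ is
\begin{equation}\label{edges}
N\mu_S(V)/k^{|S|}.
\end{equation}
This number is the same for $Q$ and $Q'$, and it is the same for $Y_1$ and $Y_2$.
Pair the subtori of type $V$ over $T^Q$ with those over $T^{Q'}$, and join each pair
by a cylinder covering $T^S\times[0,1]$. Doing this for all $e$ and $V$ produces
covering spaces $Y_1$ and $Y_2$, of degrees $N$ and $Nr$.

Let $\Theta_i(e,V)$ be the bipartite multigraph which records the pairing in $Y_i$.
Its vertices are the tori over $T^Q$ and $T^{Q'}$ whose labels meet $S$ in $V$, and
its edges are the cylinders joining them.

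\head{Claim 1.} {\it The pairings can be chosen so that every $\Theta_i(e,V)$ is
connected. Then $Y_1$ and $Y_2$ are connected.}

\medskip
Every vertex of $\Theta_i(e,V)$ has degree at least two, so every component contains
a cycle. If there are two components, take an edge on a cycle in the first and any
edge in the second, and exchange their ends over $T^{Q'}$. This merges the two
components. Repeating it proves the first statement.

Now let $W$ be any set of vertices of $\Gamma$. As $Q$ varies, the tori over $T^Q$
with label $W\cap Q$ all lie in one component of $Y_i$. This component does not
change when a vertex $v$ is added to $W$, because some $Q$ omits $v$. So it is
independent of $W$, and it contains all the tori. This proves Claim 1.

\head{Claim 2.} {\it With these choices $Y_1$ and $Y_2$ are homotopy equivalent.}

\medskip
Rescaling coordinates identifies each torus over $T^Q$ with a copy of $T^Q$, and each
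cylinder with a copy of $T^S\times[0,1]$. The attaching maps become translates of the
coordinate inclusions, so they are homotopic to those inclusions. Hence $Y_i$ is
homotopy equivalent to the space obtained from the disjoint union of the tori by
attaching each product $T^S\times\Theta_i(e,V)$ along $T^S\times\{\hbox{vertices}\}$,
using the coordinate inclusions.

The family of labelled tori is the same for $i=1$ and $i=2$. So $\Theta_1(e,V)$ and
$\Theta_2(e,V)$ have the same vertex set. By (\ref{edges}) they have the same number
of edges. A finite connected multigraph is homotopy equivalent, relative to its vertex
set, to the cone on that set with some loops attached at the apex, and the number of
loops is determined by the Euler characteristic. Therefore $\Theta_1(e,V)$ and
$\Theta_2(e,V)$ are homotopy equivalent relative to their vertices. This proves
Claim 2.

The fundamental groups of $Y_1$ and $Y_2$ are thus isomorphic subgroups of $A_\Gamma$,
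of indices $N$ and $Nr$. q.e.d.

\head{Proof of Theorem 5.} We first find a group $M$, with a finite 2-dimensional
classifying space, which contains an element $c$ of infinite order conjugate to $c^n$
for every $n\geq1$. The presentation complex of the multiple HNN extension
$$L=\langle\, c,u_2,u_3,\dots\mid u_ncu_n^{-1}=c^n\ (n\geq2)\,\rangle$$
is aspherical, and the $u_n$ freely generate a retract of $L$. The words
$g_n=x^nyx^{-n}$ freely generate a subgroup of the free group on $x$ and $y$. Attach
the complex of $L$ to a wedge of two circles by $u_n\mapsto g_n$. The result is
aspherical \cite{SW}, and it is the presentation complex of
$$M_0=\langle\, c,x,y\mid g_ncg_n^{-1}=c^n\ (n\geq2)\,\rangle ,$$
an amalgam which contains $L$. Sapir \cite{Sa} proved that {\it a finitely generated
group with an aspherical recursive presentation embeds in a group with a finite
aspherical presentation}. Let $M$ be such a group containing $M_0$.

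Put $G_1=M\times\langle z\rangle$ and $G_2=\langle e\rangle\times\langle s\rangle$,
where $z$, $e$ and $s$ have infinite order. Let $G=G_1*_EG_2$, where
$E=\langle e\rangle$ and $e$ is identified with $cz$. The associated graph of spaces
is a finite 3-dimensional classifying space for $G$. The subgroup
$g_2Eg_2^{-1}=\langle c^2z\rangle$ meets $E$ trivially, and $G$ contains $\Z^2$. So $G$
is acylindrically hyperbolic by the theorem of Minasyan and Osin quoted in \S1.

Define $\theta:G\to\Z$ by $\theta(z)=1$ and $\theta(M)=\theta(s)=0$. Let
$H_n=\theta^{-1}(n\Z)$, a normal subgroup of index $n$. Since $\theta(E)=\Z$ we have
$G=H_nE$. So $H_n$ acts on the Bass--Serre tree of $G$ with quotient a single edge, and
$$H_n=(M\times\langle z^n\rangle)\ *_{\langle e^n\rangle}\
(\langle e^n\rangle\times\langle s\rangle).$$
For $n\geq 2$, map $G_1$ isomorphically onto the first factor by conjugating $M$ by
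$g_n$ and sending $z$ to $z^n$. Map $G_2$ isomorphically onto the second factor by
$e\mapsto e^n$ and $s\mapsto s$. The first map takes $cz$ to $c^nz^n=e^n$. So the two
maps agree on $E$ and carry it onto $\langle e^n\rangle$. Together they define an
isomorphism $G\to H_n$. q.e.d.

\head{Remark 2.5.} For $n=2$ the same proof works with a Baumslag--Solitar group in
place of $M$. It shows that
$$\langle\, c,u,z,s\mid ucu^{-1}=c^2,\ [c,z]=[u,z]=[s,cz]=1\,\rangle$$
is acylindrically hyperbolic and isomorphic to a subgroup of index two. This group and
the group $G$ above are mapping tori of an automorphism of $M*\Z$. They are instances
of the familiar fact that a mapping torus is isomorphic to its $n$-fold cyclic cover
when the monodromy is conjugate to its $n$th power.

\end{document}
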